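\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\makeatletter
\let\c@subsubsection\c@equation
\makeatother

\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\unit}{\mathbf 1}
\newcommand{\DMgm}{DM_{\mathrm{gm}}}

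\begin{document}

\title[Connective covers and the Bloch-Beilinson-Murre filtration]{Connective Covers of Motives and the Bloch-Beilinson-Murre Filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14C15, 14C25, 14C30; Secondary 14F42, 19E15}

\keywords{Bloch-Beilinson-Murre filtration, Chow Motives, Hodge Conjecture,
Involutions, Motivic $t$-structure, Standard Conjectures}

\begin{abstract}
For every smooth projective complex variety we construct a tower of Chow motives which
removes the cohomology one degree at a time, and whose terms are cut out by quadratic
characters of finite groups.  We deduce that the Hodge conjecture and the existence of the
Bloch-Beilinson-Murre filtration are together equivalent to one statement of Hurewicz type
about \'etale double covers.  Its special case for cohomology groups of dimension at most one
already implies the standard conjectures and the finite-dimensionality of all Chow motives.
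We obtain a similar criterion for the motivic $t$-structure.
\end{abstract}

\maketitle

\section{Introduction}  \label{sec.intro}

The purpose of this paper is to reduce the conjecture of Bloch, Beilinson and Murre
\cite{Bloch}, \cite{BeiHeight}, \cite{Murre} to a special case in which there is no
filtration to construct and the only correspondence is an involution.

In \cite[\S 6]{Pelaez}, Pelaez lists five conditions for a filtration of
Bloch-Beilinson-Murre type (see \ref{def.BBM}), and uses a tower of birational covers to
produce a filtration which satisfies four of them.  The remaining one is the graded condition,
which asks that cohomology control the action of an arbitrary correspondence on the graded
pieces.  Consider what it predicts for an involution $\iota$ of a smooth projective complex
variety $Z$.  We use rational coefficients and write $(-)^{-}$ for anti-invariant parts.  We
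say that $(Z,\iota)$ is \emph{$p$-connective} if
\[  H^{j}(Z)^{-}=0 \quad \text{for every } j<p,
\]
and that it is \emph{free} if $\iota$ has no fixed points.  If $(Z,\iota)$ is
$2q$-connective, the graded condition forces the first step of the filtration on
$CH^{q}(Z)^{-}$ to vanish.  Together with the Hodge conjecture, it thus predicts that the cycle
class map to the anti-invariant Hodge classes,
\[  \cl ^{-}: CH^{q}(Z)^{-}\longrightarrow \Hdg ^{2q}(Z)^{-},
\]
is bijective.  This is an analogue for algebraic cycles of the relative Hurewicz theorem.  For
$q=1$ it follows from the theory of the Picard variety and the Lefschetz $(1,1)$-theorem.  Our
main result is that this prediction implies both conjectures in full.

\begin{mainthm}  \label{thm.A}
The following are equivalent:
\begin{enumerate}
\item  The map $\cl^{-}$ is bijective for every $q$ and every free $2q$-connective involution.
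\item  The Hodge conjecture holds, and the Chow groups of smooth projective complex varieties
carry a filtration of Bloch-Beilinson-Murre type.
\end{enumerate}
More precisely, the surjectivity in (1) is equivalent to the Hodge conjecture, and in the
presence of the standard conjectures the injectivity is equivalent to the existence of the
filtration.
\end{mainthm}

Much of the conjectural picture follows from the case where the target is zero or a line.

\begin{mainthm}  \label{thm.B}
Assume that $CH^{q}(Z)^{-}\rightarrow H^{2q}(Z)^{-}$ is bijective for every $q$ and every
free $2q$-connective involution with $\dim H^{2q}(Z)^{-}\leq 1$.  Then, over $\C$:
\begin{enumerate}
\item  Grothendieck's standard conjectures hold.
\item  Every Chow motive is finite-dimensional in the sense of Kimura and O'Sullivan, and a Chow
motive with zero cohomology is zero.
\item  Every smooth projective variety has a Chow-K\"unneth decomposition.  The associated
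filtration is independent of the decomposition, is compatible with correspondences and with
products, and satisfies $F^{0}CH^{q}=CH^{q}$, $F^{q+1}CH^{q}=0$.
\end{enumerate}
\end{mainthm}

If we replace Chow groups by motivic cohomology, we obtain a criterion for the motivic
$t$-structure \eqref{def.tstr}.

\begin{mainthm}  \label{thm.C}
The category $\DMgm(\C,\Q)$ has a motivic $t$-structure if and only if the standard
conjectures hold and $H^{p,q}(Z,\Q)^{-}\rightarrow H^{p}(Z)^{-}$ is injective for all $p$, $q$
and every free $p$-connective involution.
\end{mainthm}

These theorems are reductions.  We do not prove the Hurewicz statement for any $q\geq 2$, and
the conjectures above remain open.  The proofs rest on an unconditional construction, which is a
substitute for the Whitehead tower.

\begin{mainthm}  \label{thm.D}
Let $X$ be a smooth projective complex variety and $i\geq 0$.  There exist an integer $r$, a free
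$(i+2r)$-connective involution $(Z,\iota)$, and an algebraic correspondence which induces a
surjection $H^{i+2r}(Z)^{-}\rightarrow H^{i}(X)$.
\end{mainthm}

The idea is the following.  Suppose that the cohomology of a motive $N$ starts in degree $k$
with a group of dimension $b$.  Since $\bigwedge ^{b+1}H^{k}(N)=0$, the cohomology of the
$(b+1)$-st exterior power of $N$ (the symmetric power, if $k$ is odd) starts with
$\det H^{k}(N)\otimes H^{k+1}(N)$.  After cancelling the determinant we get a map
$c(N)\rightarrow N$ which removes $H^{k}(N)$ and is onto in all higher degrees.  No K\"unneth
projector is needed, only permutations of factors.  Iterating, we obtain a tower
\[  \cdots \rightarrow N_{2}\rightarrow N_{1}\rightarrow N_{0}=h(X)
\]
whose terms are cut out on powers of $X$ by quadratic characters of iterated wreath products.
Serre's free actions on complete intersections convert these characters into \'etale double
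covers.  At each stage, the algebraicity of a single Hodge class suffices to lift to $c(N)$ every
direct summand of $N$ without cohomology in degree $k$.  This class spans the first nonzero
cohomology group of another motive of the same kind, so the Hurewicz statement applies to it.

The closest earlier results are equivalences between conjectures on arbitrary correspondences.
Jannsen proved that the conjectures of Beilinson and Murre are equivalent \cite{JannsenFil}.
Hanamura derived the motivic $t$-structure from the standard conjectures, Murre's conjecture and a
generalized Beilinson-Soul\'e vanishing \cite{Hanamura}, and Beilinson proved that the
$t$-structure implies the standard conjectures \cite{BeiStd}.  Involutions have served as test
cases of Bloch's conjecture, see for instance \cite{VoisinK3}.  A proof of that conjecture for
surfaces with $p_{g}=0$ was recently announced in \cite{OpenAI}; we do not use it.  Our
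ingredients are classical.  The vanishing of large exterior powers was applied to cycles by Voisin
\cite{VoisinSelf} and Kimura \cite{Kimura}, and the trace argument in \ref{thm.CK} is Kimura's.
Determinants of cohomology groups are well-known examples of Hodge classes.  What is new here is
the tower, and the reductions that it yields.

The paper is organized as follows.  In \S \ref{sec.sign} we introduce the motives cut out by a
quadratic character and relate them to free involutions.  In \S \ref{sec.covers} we construct the
connective covers and the tower, and prove Theorem \ref{thm.D} and the splitting theorem
\ref{thm.split}.  In \S \ref{sec.std} we treat the Hodge conjecture and the standard conjectures,
see \ref{thm.Hodge}, \ref{thm.std}.  In \S \ref{sec.filt} we construct the filtration and prove
Theorems \ref{thm.A} and \ref{thm.B}.  Theorem \ref{thm.C} is proved in \S \ref{sec.tstr}.

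\subsection{Definitions and Notation}  \label{subsec.not}

A variety will be a smooth, projective, connected scheme over $\C$.  Chow groups and singular
cohomology have rational coefficients.

We use contravariant Chow motives with rational coefficients, as in \cite{Scholl}.  We write
$h(X)$ for the motive of $X$, $\unit$ for the unit and $\LL$ for the Lefschetz motive.  Thus
\[  CH^{q}(X)=\Hom (\LL ^{q},h(X)),\qquad h(X)^{\vee}=h(X)\otimes \LL ^{-\dim X},\qquad
\End (\unit)=\Q .
\]
The commutativity constraint is the one induced by exchanging the factors of a product of
varieties.  Cohomology $H=\bigoplus H^{j}$ is then a tensor functor to graded vector spaces with
the Koszul sign rule.  Each $H^{j}(M)$ is a polarizable Hodge structure of weight $j$, and
$H(\LL)$ is a line in degree $2$.  A class in $H^{0}(M)$ is \emph{algebraic} if it comes from
$\Hom(\unit ,M)$.  The same notation applies to homological motives.

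A motive $M$ is \emph{$n$-connective} if $H^{j}(M)=0$ for $j<n$.  It \emph{starts in degree $k$}
if it is $k$-connective and $H^{k}(M)\neq 0$.  It is \emph{pure of degree $k$} if $H^{j}(M)=0$
for $j\neq k$.

\subsubsection{}  \label{sss.std}
Let $L$ be an ample class on a variety $X$ of dimension $d$.  The Lefschetz standard conjecture
$B(X)$ says that for every $i\leq d$ the inverse of $L^{d-i}:H^{i}(X)\rightarrow H^{2d-i}(X)$ is
induced by an algebraic cycle.  It does not depend on $L$ and is stable under products.  It implies
that the K\"unneth projectors $\pi _{i}$ of $X$ are algebraic and, since we work over $\C$, that
homological and numerical equivalence agree on $X$ \cite[\S\S 2-3]{Kleiman}.  By \emph{the
standard conjectures} we mean $B(X)$ for every $X$.  They follow from the Hodge conjecture.

\begin{defi}[{\cite[\S 6]{Pelaez}}]  \label{def.BBM}
A \emph{filtration of Bloch-Beilinson-Murre type} is a descending filtration $F^{\bullet}$ on
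$CH^{q}(X)$, given for all $X$ and $q$, such that:
\begin{enumerate}[{\bf BBM1:}]
\item  $F^{0}CH^{q}(X)=CH^{q}(X)$.
\item  $F^{1}CH^{q}(X)$ consists of the numerically trivial classes.
\item  Every correspondence $\Gamma :h(X)\otimes \LL ^{a}\rightarrow h(Y)$ maps
$F^{n}CH^{q-a}(X)$ to $F^{n}CH^{q}(Y)$.
\item  If $\Gamma$ induces the zero map to $H^{2q-n}(Y)$, then it induces the zero map to
$Gr_{F}^{n}CH^{q}(Y)$.
\item  $F^{q+1}CH^{q}(X)=0$.
\end{enumerate}
\end{defi}

\section{Sign motives and free involutions}  \label{sec.sign}

In this section we collect the facts on exterior powers and on finite group actions which are
needed for the construction of the tower.

\subsection{Powers adapted to a degree}  \label{subsec.powers}

Fix an integer $k$.  For an object $N$ of a pseudo-abelian $\Q$-linear tensor category, we put
\[  A_{k}^{n}N=\begin{cases} \Lambda ^{n}N & \text{if $k$ is even,}\\
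\Sym ^{n}N & \text{if $k$ is odd.}\end{cases}
\]
This is the image of the idempotent $\frac{1}{n!}\sum _{\sigma \in S_{n}}\sgn (\sigma)^{k+1}\sigma$
of $N^{\otimes n}$.  The functor $A^{n}_{k}$ commutes with tensor functors and with duals, and
\begin{equation}  \label{eq.sum}
A_{k}^{n}(N'\oplus N'')\cong \bigoplus _{a=0}^{n}A_{k}^{a}N'\otimes A_{k}^{n-a}N''.
\end{equation}
If $V$ is a graded vector space concentrated in degree $k$, the sign rule shows that $A_{k}^{n}V$
is the ordinary exterior power $\bigwedge ^{n}V$, placed in degree $nk$.

\begin{lem}  \label{lem.powers}
Let $N$ be a $k$-connective motive and $b=\dim H^{k}(N)$.  Then:
\begin{enumerate}
\item  $A_{k}^{b}N$ is $bk$-connective, and $H^{bk}(A_{k}^{b}N)=\bigwedge ^{b}H^{k}(N)$ is a line.
\item  $A_{k}^{b+1}N$ is $((b+1)k+1)$-connective.
\end{enumerate}
\end{lem}
\begin{proof}
Apply \eqref{eq.sum} to $H(N)=H^{k}(N)\oplus H^{>k}(N)$.  The term of index $a$ vanishes for
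$a>b$, and otherwise lies in degrees $\geq ak+(n-a)(k+1)=nk+n-a$.  Both claims follow.
\end{proof}

\subsection{Sign motives}

Let $G$ be a finite group acting on a variety $X$, and let $\chi :G\rightarrow \{\pm 1\}$ be a
character.  We write $h(X)^{\chi}$ for the image of the idempotent
$\frac{1}{|G|}\sum _{g}\chi (g)g^{\ast}$.

\begin{defi}  \label{def.sign}
A \emph{sign motive} is a motive $N=h(X)^{\chi}\otimes \LL ^{r}$, $r\in \mathbb Z$, together with
such a presentation.
\end{defi}

\begin{lem}  \label{lem.closed}
Tensor products, exterior powers and symmetric powers of sign motives are sign motives.
\end{lem}
\begin{proof}
For a tensor product we take the product of the varieties, of the groups and of the characters.
The wreath product $G^{n}\rtimes S_{n}$ acts on $X^{n}$, and its characters
\[  (g_{1},\dots ,g_{n};\sigma)\mapsto \prod _{j}\chi (g_{j}),\qquad
(g_{1},\dots ,g_{n};\sigma)\mapsto \sgn (\sigma)\prod _{j}\chi (g_{j})
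\]
cut out $\Sym ^{n}(h(X)^{\chi})$ and $\Lambda ^{n}(h(X)^{\chi})$, respectively.  Since $S_{n}$
acts trivially on $(\LL ^{r})^{\otimes n}$, a twist by $\LL ^{r}$ only twists these powers by
$\LL ^{rn}$.
\end{proof}

\begin{lem}  \label{lem.pairing}
Let $N$ be a sign motive which starts in degree $k$.  There is a morphism
$\psi :N\otimes N\rightarrow \LL ^{k}$ which induces a polarization of $H^{k}(N)$.
\end{lem}
\begin{proof}
After twisting we may assume that $N=h(X)^{\chi}$.  Let $d=\dim X$ and let $L$ be a $G$-invariant
ample class.  As $\chi ^{2}=1$, Poincar\'e duality pairs $H^{k}(X)^{\chi}$ perfectly with
$H^{2d-k}(X)^{\chi}$.  Hence $k\leq d$.  The Lefschetz decomposition is $G$-equivariant and
$H^{k-2}(X)^{\chi}=0$, so $H^{k}(X)^{\chi}$ is a sub-Hodge structure of the primitive cohomology.
By the Hodge-Riemann relations it is polarized, up to a sign, by
$(x,y)\mapsto \int _{X}x\cdot y\cdot L^{d-k}$.  This pairing is induced by the push-forward of
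$L^{d-k}$ along the diagonal.
\end{proof}

\subsection{Passage to free involutions}

We will use the following theorem of Serre \cite[Prop.\ 15]{Serre}.  For every finite group $G$
and every $m\geq 1$, there is a smooth complete intersection $Y$ of dimension $m$ in a projective
space, on which $G$ acts freely by linear transformations.

\begin{prop}  \label{prop.free}
Let $N$ be an $n$-connective sign motive.  There exist a free involution $(Z,\iota)$ and an integer
$q$ such that the motive $N'=h(Z)^{-}\otimes \LL ^{-q}$ has the following properties:
\begin{enumerate}
\item  $N'$ is $n$-connective, that is, $(Z,\iota)$ is $(n+2q)$-connective.
\item  $N$ is a direct summand of $N'$, and $H^{n}(N)=H^{n}(N')$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $N=h(X)^{\chi}\otimes \LL ^{-q}$.  The anti-invariant part of $h(\PP ^{1}\times \PP ^{1})$
under the exchange of factors is $\Lambda ^{2}(\unit \oplus \LL)=\LL$.  So we may replace
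$(X,G,q)$ by $(X\times \PP ^{1}\times \PP ^{1},G\times S_{2},q+1)$, and assume that $\chi \neq 1$.

Choose $Y$ as above with $m>n+2q$, and put $Z=(X\times Y)/\ker \chi$.  Since $G$ acts freely on
$X\times Y$, the quotient $Z$ is smooth and projective, and $G/\ker \chi$ acts on it by a free
involution $\iota$.  We have $h(Z)^{-}=h(X\times Y)^{\chi}$.

Let $\eta \in CH^{1}(Y)$ be the hyperplane class, which is $G$-invariant.  The pull-back
$h(X)\rightarrow h(X\times Y)$ has an equivariant left inverse, given by multiplication with
$\eta ^{m}/\deg Y$ followed by push-forward.  Hence $h(X)^{\chi}$ is a direct summand of
$h(Z)^{-}$.  By the weak Lefschetz theorem, for $j<m$:
\[  H^{j}(Z)^{-}=\bigoplus _{a\geq 0}H^{j-2a}(X)^{\chi}\cdot \eta ^{a}.
\]
This group is zero for $j<n+2q$, and is equal to $H^{j}(X)^{\chi}$ for $j=n+2q$.
\end{proof}

\section{Connective covers and the connective tower}  \label{sec.covers}

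\subsection{Connective covers}  \label{subsec.cover}

Let $N$ be a sign motive which starts in degree $k$.  Put $b=\dim H^{k}(N)$, and fix a pairing
$\psi$ as in \ref{lem.pairing}.

\begin{defi}  \label{def.cover}
The \emph{connective cover} and the \emph{determinant motive} of $N$ are:
\[  c(N)=A_{k}^{b+1}N\otimes A_{k}^{b}N\otimes \LL ^{-bk},\qquad
D(N)=A_{k}^{b}N\otimes A_{k}^{b}N\otimes \LL ^{-bk}.
\]
\end{defi}

By \ref{lem.closed} both are sign motives.  By \ref{lem.powers}, $c(N)$ is $(k+1)$-connective,
$D(N)$ is $0$-connective, and $H^{0}(D(N))$ is a line.

\subsubsection{}  \label{sss.contract}
Let $e_{1},\dots ,e_{b}$ be a basis of $H^{k}(N)$, and let $\Psi =(\psi (e_{i},e_{j}))$ be the
Gram matrix, which is invertible.  Put
\[  \omega =\sum _{\sigma \in S_{b}}\sgn (\sigma)\, e_{\sigma (1)}\otimes \cdots \otimes
e_{\sigma (b)},\qquad \delta (N)=\omega \otimes \omega .
\]
Then $\delta (N)$ spans $H^{0}(D(N))$.  It is a Hodge class, since this Hodge structure has rank
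one and weight zero.  We call it the \emph{determinant class} of $N$.

Consider the morphism
\[  \psi _{b}:N^{\otimes b}\otimes N^{\otimes b}\otimes \LL ^{-bk}\rightarrow \unit
\]
which applies $\psi$ to the $j$-th factors of the two blocks, for $1\leq j\leq b$.  All the $e_{i}$
have the same degree, so reordering the factors introduces only one global sign.  Therefore
\begin{equation}  \label{eq.det}
\psi _{b}(\omega \otimes \omega)=\pm \, b!\det \Psi \neq 0.
\end{equation}
We define $\theta _{N}:c(N)\rightarrow N$ to be the restriction of $\mathrm{id}_{N}\otimes \psi _{b}$
to the direct summand $c(N)$ of $N\otimes N^{\otimes b}\otimes N^{\otimes b}\otimes \LL ^{-bk}$.

\begin{prop}  \label{prop.cover}
The map $\theta _{N}:H^{j}(c(N))\rightarrow H^{j}(N)$ is surjective for every $j>k$.
\end{prop}
\begin{proof}
Let $x\in H^{j}(N)$, and let $y$ be the projection of $x\otimes \omega$ to $H(A_{k}^{b+1}N)$.  Since
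$\omega$ lies in $H(A_{k}^{b}N)$, we have $y=\frac{1}{b+1}\, x\otimes \omega +y'$, where $y'$ is a
combination of tensors in which $x$ occupies one of the last $b$ places.  The cohomology of
$\LL ^{k}$ is concentrated in degree $2k$, so $\psi (x,e_{i})=0$ for every $i$.  Hence
$\mathrm{id}_{N}\otimes \psi _{b}$ kills $y'\otimes \omega$.  By \eqref{eq.det},
$\theta _{N}(y\otimes \omega)$ is a nonzero rational multiple of $x$.
\end{proof}

\subsection{The connective tower}

Let $X$ be a variety and $N_{0}=h(X)$.  Suppose that an $i$-connective sign motive $N_{i}$ has been
defined.  If $H^{i}(N_{i})=0$, we let $N_{i+1}=N_{i}$, with the identity map to $N_{i}$.  Otherwise
we let $N_{i+1}=c(N_{i})$, with the map $\theta _{N_{i}}$.  We obtain the \emph{connective tower} of
$X$:
\begin{equation}  \label{eq.tower}
\cdots \rightarrow N_{2}\rightarrow N_{1}\rightarrow N_{0}=h(X).
\end{equation}

\begin{thm}  \label{thm.tower}
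For every $i\geq 0$, $N_{i}$ is an $i$-connective sign motive, and
$H^{j}(N_{i})\rightarrow H^{j}(X)$ is surjective for every $j\geq i$.
\end{thm}
\begin{proof}
This follows by induction from \ref{def.cover} and \ref{prop.cover}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.D}]
Apply \ref{prop.free} to $N_{i}$ with $n=i$, and let $r=q$.  The required correspondence is the
composition of the projection $h(Z)\otimes \LL ^{-r}\rightarrow N_{i}$ with the map
$N_{i}\rightarrow h(X)$.
\end{proof}

\subsection{Splitting}

In order to carry information on Chow groups along the tower, we need direct summands rather than
surjections in cohomology.  Consider the condition:
\begin{enumerate}
\item[$(\Delta)$]  The class $\delta (N)$ is algebraic for every sign motive $N$ with $H(N)\neq 0$.
\end{enumerate}
The next two results hold, with the same proofs, for Chow motives and for homological motives.

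\begin{prop}  \label{prop.split}
With the notation of \ref{subsec.cover}, assume that $\delta (N)$ is algebraic.  Then every direct
summand $M$ of $N$ with $H^{k}(M)=0$ is a direct summand of $c(N)$.
\end{prop}
\begin{proof}
Write $N=M\oplus P$, and put $E=A_{k}^{b}P\otimes A_{k}^{b}P\otimes \LL ^{-bk}$.  By \eqref{eq.sum},
$E$ is a direct summand of $D(N)$.  Since $H^{k}(P)=H^{k}(N)$, the class $\delta (N)$ lies in
$H^{0}(E)$.  Projecting to $E$ a cycle with class $\delta (N)$, we get a morphism
$\alpha :\unit \rightarrow E$ with the same class.  Let $\beta :E\rightarrow \unit$ be the
restriction of $\psi _{b}$.  The composition $\beta \alpha$ lies in $\End (\unit)=\Q$, so it can be
computed in cohomology, and it is nonzero by \eqref{eq.det}.  Thus $\unit$ is a direct summand of
$E$, and $M$ is a direct summand of
\[  M\otimes E=(M\otimes A_{k}^{b}P)\otimes A_{k}^{b}P\otimes \LL ^{-bk}.
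\]
Using \eqref{eq.sum} again, $M\otimes A_{k}^{b}P$ is a direct summand of $A_{k}^{b+1}N$, and
$A_{k}^{b}P$ is a direct summand of $A_{k}^{b}N$.  So $M\otimes E$ is a direct summand of $c(N)$.
\end{proof}

\begin{thm}  \label{thm.split}
Assume $(\Delta)$.  Then every $n$-connective motive $M$ is a direct summand of an $n$-connective
sign motive.
\end{thm}
\begin{proof}
The motive $M$ is a direct summand of a twist of $h(W)$, where $W$ is smooth and projective but
possibly disconnected.  Embed $W$ in a projective space with all components of codimension at least
$2$, and let $X$ be the blow-up along $W$.  Then $h(W)\otimes \LL$ is a direct summand of $h(X)$.
Hence $M$ is a direct summand of some sign motive $N$.

If $N$ is not $n$-connective, it starts in a degree $k<n$.  Then $H^{k}(M)=0$, and by
\ref{prop.split} we may replace $N$ by the $(k+1)$-connective sign motive $c(N)$.  This process
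stops after finitely many steps.
\end{proof}

\begin{rmk}
No finite-dimensionality or nilpotence is assumed in \ref{thm.split}.  In particular, the theorem
applies for every $n$ to a Chow motive with zero cohomology.
\end{rmk}

\section{The Hodge conjecture and the standard conjectures}  \label{sec.std}

In this section we study the surjectivity half of the Hurewicz statement.

\subsection{The Hodge conjecture}

\begin{thm}  \label{thm.Hodge}
The Hodge conjecture holds if and only if $\cl ^{-}:CH^{q}(Z)^{-}\rightarrow \Hdg ^{2q}(Z)^{-}$ is
surjective for every $q$ and every free $2q$-connective involution.
\end{thm}
\begin{proof}
($\Rightarrow$):  Take the anti-invariant part of a cycle with the given class.

($\Leftarrow$):  Let $x\in H^{2p}(X)$ be a Hodge class.  By Theorem \ref{thm.D} there are a free
$2q$-connective involution $(Z,\iota)$ and a correspondence $\Gamma$ which induces a surjection
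$H^{2q}(Z)^{-}\rightarrow H^{2p}(X)$.  Polarizable Hodge structures form a semisimple category, so
$x=\Gamma _{\ast}y$ for some $y\in \Hdg ^{2q}(Z)^{-}$.  By hypothesis $y$ is algebraic, hence so is
$x$.
\end{proof}

\subsection{The standard conjectures}

Let $N$ be as in \ref{subsec.cover}.  We write
\[  \gamma (N)=\sum _{i,j}(\Psi ^{-1})_{ij}\, e_{i}\otimes e_{j}\in H^{k}(N)\otimes H^{k}(N)
=H^{0}(N\otimes N\otimes \LL ^{-k}).
\]
Viewed as a bilinear form on the dual Hodge structure $H^{k}(N)^{\vee}$, this class is a
polarization up to a sign.

\begin{lem}  \label{lem.Cramer}
The class $\delta (N)$ is algebraic if and only if $\gamma (N)$ is algebraic.
\end{lem}
\begin{proof}
Apply $\psi$ to the $j$-th factors of the two blocks of $\omega \otimes \omega$, for
$2\leq j\leq b$.  The result is $\pm (b-1)!\sum C_{ij}\, e_{i}\otimes e_{j}$, where the $C_{ij}$ are
the cofactors of $\Psi$.  Since $\Psi$ is symmetric or alternating, Cramer's rule shows that this is
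a nonzero multiple of $\gamma (N)$.

Conversely, reorder the factors of $\gamma (N)^{\otimes b}$ into two blocks of length $b$, and
project to $D(N)$.  The result is $\pm \det (\Psi ^{-1})\, \delta (N)/b!$.  Both operations are
induced by morphisms of motives.
\end{proof}

\begin{thm}  \label{thm.std}
The condition $(\Delta)$ is equivalent to the standard conjectures.
\end{thm}
\begin{proof}
Assume the standard conjectures, and let $N=h(X)^{\chi}$ start in degree $k$.  Take $\psi$ as in the
proof of \ref{lem.pairing}.  Up to a sign, $\gamma (N)$ is the $\chi$-part of the class in
$H^{k}(X)\otimes H^{k}(X)$ which induces the inverse of $L^{d-k}$.  It is algebraic by
\ref{sss.std}.  Twisting $N$ does not change $D(N)$, so $(\Delta)$ follows from \ref{lem.Cramer}.

Now assume $(\Delta)$, and let $X$ be a variety of dimension $d$.  We prove by induction on
$i\leq d$ that $\pi _{i}$ and the inverse of $L^{d-i}$ are algebraic.  We may assume that
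$H^{i}(X)\neq 0$.  By induction, the idempotent $1-\sum _{j<i}\pi _{j}$ defines a homological motive
$M$ with $H(M)=H^{\geq i}(X)$.  By \ref{thm.split}, $M$ is a direct summand of an $i$-connective
sign motive $N$, which necessarily starts in degree $i$.  Let $\rho :N\rightarrow M$ be the
projection.  By \ref{lem.Cramer}, the class
\[  u=(\rho \otimes \rho)(\gamma (N))\in H^{i}(X)\otimes H^{i}(X)
\]
is algebraic.  As a bilinear form, $u$ is the restriction of $\gamma (N)$ along the inclusion of
Hodge structures $\rho ^{\vee}:H^{i}(X)^{\vee}\rightarrow H^{i}(N)^{\vee}$.  A polarization remains
nondegenerate on a sub-Hodge structure, so $u$ is nondegenerate.

Thus the correspondence $u$ induces an isomorphism $H^{2d-i}(X)\rightarrow H^{i}(X)$, and is zero on
the other degrees.  The algebraic endomorphism $v=u\circ L^{d-i}$ of $H(X)$ is invertible on
$H^{i}(X)$ and zero on the other degrees.  By the Cayley-Hamilton theorem there is a polynomial
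$R\in \Q [t]$ such that $R(v)\circ v=\pi _{i}$.  Hence $\pi _{i}$ is algebraic, and $R(v)\circ u$ is
an algebraic inverse of $L^{d-i}$.
\end{proof}

\begin{cor}  \label{cor.rankone}
Assume that $CH^{q}(Z)^{-}\rightarrow H^{2q}(Z)^{-}$ is surjective for every $q$ and every free
$2q$-connective involution with $\dim H^{2q}(Z)^{-}=1$.  Then the standard conjectures hold.
\end{cor}
\begin{proof}
Apply \ref{prop.free} to the $0$-connective sign motive $D(N)$.  We get a free $2q$-connective
involution such that $D(N)$ is a direct summand of $h(Z)^{-}\otimes \LL ^{-q}$ and
$H^{2q}(Z)^{-}=\Q \cdot \delta (N)$.  So $(\Delta)$ holds, and we conclude by \ref{thm.std}.
\end{proof}

\section{The filtration on the Chow groups}  \label{sec.filt}

We turn to the injectivity half of the Hurewicz statement.

\subsection{From involutions to arbitrary motives}  \label{subsec.VI}

Consider the following two properties of the category of Chow motives:
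\begin{enumerate}
\item[(V)]  $\Hom (\unit ,M)=0$ for every $1$-connective $M$.
\item[(I)]  $\Hom (\unit ,M)\rightarrow H^{0}(M)$ is injective for every $0$-connective $M$.
\end{enumerate}
Clearly (I) implies (V).

\begin{prop}  \label{prop.VI}
Assume the standard conjectures.
\begin{enumerate}
\item  \label{prop.VI.a}  If $CH^{q}(Z)^{-}=0$ for every $q$ and every free $(2q+1)$-connective
involution, then \emph{(V)} holds.
\item  \label{prop.VI.b}  If $\cl ^{-}$ is injective for every $q$ and every free $2q$-connective
involution, then \emph{(I)} holds.
\end{enumerate}
\end{prop}
\begin{proof}
Let $M$ be $n$-connective, with $n=1$ in the first case and $n=0$ in the second.  Combining
\ref{thm.std}, \ref{thm.split} and \ref{prop.free}, we see that $M$ is a direct summand of
$h(Z)^{-}\otimes \LL ^{-q}$, for a free $(n+2q)$-connective involution.  Hence the map
$\Hom (\unit ,M)\rightarrow H^{0}(M)$ is a direct summand of the map
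$CH^{q}(Z)^{-}\rightarrow H^{2q}(Z)^{-}$.
\end{proof}

\begin{lem}  \label{lem.homs}
Assume \emph{(V)}.  Let $M$, $M'$ be Chow motives which are pure of degrees $w$, $w'$.
\begin{enumerate}
\item  \label{lem.homs.a}  If $w'>w$, then $\Hom (M,M')=0$.
\item  \label{lem.homs.b}  If $H(M)=0$, then $M=0$.
\item  \label{lem.homs.c}  If $w'=w$ and \emph{(I)} holds, then a morphism $M\rightarrow M'$ which
is zero in cohomology is zero.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\Hom (M,M')=\Hom (\unit ,M^{\vee}\otimes M')$, and $M^{\vee}\otimes M'$ is pure of degree
$w'-w$.  This gives \eqref{lem.homs.a} and \eqref{lem.homs.c}.  If $H(M)=0$, then $M$ is pure of
every degree, so $\End (M)=0$ by \eqref{lem.homs.a}.
\end{proof}

\subsection{Chow-K\"unneth decompositions}

Recall that a Chow motive is \emph{finite-dimensional} if it is the direct sum of a motive with a
vanishing exterior power and a motive with a vanishing symmetric power.  We will use two results of
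Kimura.  Direct summands of finite-dimensional motives are finite-dimensional, and a homologically
trivial endomorphism of a finite-dimensional motive is nilpotent
\cite[Props.\ 6.9 and 7.5]{Kimura}.

\begin{thm}  \label{thm.CK}
Assume the standard conjectures and \emph{(V)}.  Let $X$ be a variety of dimension $d$.  Then:
\begin{enumerate}
\item  \label{thm.CK.a}  There is a decomposition $h(X)=\bigoplus _{k=0}^{2d}h^{k}(X)$, where
$h^{k}(X)$ is pure of degree $k$.
\item  \label{thm.CK.b}  Each $h^{k}(X)$ is finite-dimensional.  Consequently, so is every Chow
motive.
\item  \label{thm.CK.c}  $\Hom (\LL ^{q},h^{k}(X))=0$ unless $q\leq k\leq 2q$.
\end{enumerate}
\end{thm}
\begin{proof}
\eqref{thm.CK.a}:  Suppose that $h^{0}(X),\dots ,h^{k-1}(X)$ have been split off, and let $M$ be the
complement, so that $H(M)=H^{\geq k}(X)$.  Put $b=\dim H^{k}(X)$.  By \ref{sss.std} there are
correspondences in both directions between $h(X)$ and
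$h(X)^{\vee}\otimes \LL ^{k}=h(X)\otimes \LL ^{k-d}$, which are mutually inverse on $H^{k}$ and zero
on the other degrees.  Composing them with the inclusion and the projection of the summand $M$, and
with the duals of these maps, we get morphisms
\[  f:M\rightarrow M^{\vee}\otimes \LL ^{k},\qquad g:M^{\vee}\otimes \LL ^{k}\rightarrow M
\]
such that $\pi =g\circ f$ induces the projector of $H(M)$ onto $H^{k}(X)$.

The morphism $A_{k}^{b+1}g$ is an element of
\[  \Hom (\unit ,A_{k}^{b+1}M\otimes A_{k}^{b+1}M\otimes \LL ^{-(b+1)k}).
\]
By \ref{lem.powers} the target is $2$-connective, so $A_{k}^{b+1}g=0$ by (V).  Hence
$A_{k}^{b+1}\pi =0$, that is:
\begin{equation}  \label{eq.CH}
\sum _{\sigma \in S_{b+1}}\sgn (\sigma)^{k+1}\, \sigma \circ \pi ^{\otimes (b+1)}=0.
\end{equation}
Take the partial trace of \eqref{eq.CH} over the last $b$ factors.  In a rigid tensor category, the
partial trace of $\sigma \circ \pi ^{\otimes (b+1)}$ is
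$\pi ^{\ell}\prod _{j}\tr (\pi ^{\ell _{j}})$, where $\ell$ is the length of the cycle of $\sigma$
which contains $1$ and the $\ell _{j}$ are the lengths of the other cycles.  The traces are rational
numbers.  The power $\pi ^{b+1}$ arises exactly from the $b!$ cycles of length $b+1$, and these all
have the same sign.  So $\pi$ is annihilated by a nonzero polynomial, and $\Q [\pi]$ is a
finite-dimensional commutative algebra.  Idempotents lift along surjections of such algebras.
Therefore some idempotent in $\Q [\pi]$ induces the projector onto $H^{k}(X)$.  We let $h^{k}(X)$ be
its image.  After the step $k=2d$ the complement has zero cohomology, and it vanishes by
\ref{lem.homs}\eqref{lem.homs.b}.

\eqref{thm.CK.b}:  The motive $A_{k}^{b+1}h^{k}(X)$ has zero cohomology, so it is zero by
\ref{lem.homs}\eqref{lem.homs.b}.  The second claim follows by passing to twists, direct sums and
direct summands.

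\eqref{thm.CK.c}:  For $k>2q$ this is \ref{lem.homs}\eqref{lem.homs.a}.  Let $k<q$.  We may assume
that $q\leq d$.  Choose a smooth linear section $W\subset X$ of dimension $k$ (a finite set if
$k=0$).  Restriction to $W$ followed by push-forward induces $L^{d-k}$, where $L$ is the hyperplane
class.  Composing with an algebraic inverse of $L^{d-k}$, we get morphisms
\[  h^{k}(X)\rightarrow h(W)\rightarrow h^{k}(X)
\]
whose composition is the identity in cohomology.  By \eqref{thm.CK.b} and Kimura's theorem the
composition is unipotent, hence invertible.  So $\Hom (\LL ^{q},h^{k}(X))$ is a direct summand of
$CH^{q}(W)=0$.
\end{proof}

\subsection{The filtration}

Under the hypotheses of \ref{thm.CK}, we choose a decomposition for every $X$.  Following Murre
\cite{Murre}, we put:
\begin{equation}  \label{eq.filt}
F^{n}CH^{q}(X)=\bigoplus _{k\leq 2q-n}\Hom (\LL ^{q},h^{k}(X)).
\end{equation}

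\begin{thm}  \label{thm.filt}
Assume the standard conjectures and \emph{(V)}.
\begin{enumerate}
\item  \label{thm.filt.a}  The filtration \eqref{eq.filt} does not depend on the choices.  It
satisfies {\bf BBM1}, {\bf BBM3}, {\bf BBM5}, and $F^{n}\cdot F^{m}\subseteq F^{n+m}$.
\item  \label{thm.filt.b}  If \emph{(I)} holds, it is a filtration of Bloch-Beilinson-Murre type.
\end{enumerate}
\end{thm}
\begin{proof}
\eqref{thm.filt.a}:  {\bf BBM1} and {\bf BBM5} follow from \ref{thm.CK}\eqref{thm.CK.c}.  A
correspondence $\Gamma :h(X)\otimes \LL ^{a}\rightarrow h(Y)$ has components
\[  \Gamma _{k,j}:h^{k}(X)\otimes \LL ^{a}\rightarrow h^{j}(Y),
\]
and $\Gamma _{k,j}=0$ for $j>k+2a$ by \ref{lem.homs}\eqref{lem.homs.a}.  This gives {\bf BBM3}.
Applying it to the identity of $h(X)$, with different decompositions on the source and on the
target, we see that the filtration is independent of the choices.  In the same way, the component
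$h^{k}(X)\otimes h^{l}(X)\rightarrow h^{j}(X)$ of the product vanishes for $j>k+l$, so the
filtration is multiplicative.

\eqref{thm.filt.b}:  The cycle class map is zero on $\Hom (\LL ^{q},h^{k}(X))$ for $k\neq 2q$.  For
$k=2q$ it is injective by \ref{lem.homs}\eqref{lem.homs.c}.  Hence $F^{1}$ consists of the
homologically trivial classes, and {\bf BBM2} follows from \ref{sss.std}.  The map induced by
$\Gamma$ to $Gr_{F}^{n}CH^{q}(Y)$ is given by $\Gamma _{k,j}$ with $j=k+2a=2q-n$.  If $\Gamma$
induces the zero map to $H^{2q-n}(Y)$, this component is zero in cohomology, so it vanishes by
\ref{lem.homs}\eqref{lem.homs.c}.  This proves {\bf BBM4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
The case $\dim H^{2q}(Z)^{-}=1$ gives the standard conjectures, by \ref{cor.rankone}.  The case
$H^{2q}(Z)^{-}=0$ then gives (V), by \ref{prop.VI}\eqref{prop.VI.a}.  The remaining claims are
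\ref{lem.homs}\eqref{lem.homs.b}, \ref{thm.CK} and \ref{thm.filt}\eqref{thm.filt.a}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.A}]
The claim on surjectivity is \ref{thm.Hodge}.  The Hodge conjecture implies the standard
conjectures, so it remains to prove the claim on injectivity.

If the standard conjectures hold and $\cl ^{-}$ is always injective, a filtration of
Bloch-Beilinson-Murre type exists by \ref{prop.VI}\eqref{prop.VI.b} and
\ref{thm.filt}\eqref{thm.filt.b}.

Conversely, let $F^{\bullet}$ be such a filtration, and let $(Z,\iota)$ be $2q$-connective.  The
idempotent correspondence $e=(1-\iota ^{\ast})/2$ is zero on $H^{2q-n}(Z)$ for every $n\geq 1$.  By
{\bf BBM4}, it maps $F^{n}CH^{q}(Z)$ to $F^{n+1}CH^{q}(Z)$ for $n\geq 1$.  By {\bf BBM5} it is
nilpotent on $F^{1}CH^{q}(Z)$, hence zero there.  By {\bf BBM2} the kernel of $\cl ^{-}$ is
contained in $F^{1}CH^{q}(Z)$.  Since $e$ is the identity on this kernel, the kernel is zero.
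\end{proof}

\begin{rmk}
The last paragraph applies the graded condition only to the correspondence $1-\iota ^{\ast}$.  So,
given the standard conjectures, any filtration which satisfies the other four conditions of
\ref{def.BBM}, and satisfies {\bf BBM4} for these correspondences with $\iota$ free, proves the
existence of a filtration of Bloch-Beilinson-Murre type.  The latter is \eqref{eq.filt}.  We do not
claim that the two filtrations agree, and in particular we make no claim about the filtration of
\cite{Pelaez}.
\end{rmk}

\section{The motivic $t$-structure}  \label{sec.tstr}

\subsection{Basic setup}

Let $\DMgm =\DMgm (\C ,\Q)$ be Voevodsky's category of geometric motives \cite{Voevodsky}.  We view
Chow motives as a full subcategory, with $h(X)=M(X)^{\vee}$ and $\LL =\unit (-1)[-2]$.  They
generate $\DMgm$ as a triangulated category \cite{Bondarko}.  The Betti realization is a
triangulated tensor functor from $\DMgm$ to the bounded derived category of finite-dimensional
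vector spaces, which extends $H$.  It induces maps
\[  H^{p,q}(X,\Q)=\Hom (\unit ,h(X)(q)[p])\rightarrow H^{p}(X).
\]
The image consists of classes of Hodge type $(q,q)$ \cite{Huber}.  Since $X$ is smooth and
projective, the image is zero unless $p=2q$.  Equivalently, for a Chow motive $M$:
\begin{equation}  \label{eq.weights}
\Hom (\unit ,M[j])\rightarrow H^{j}(M)\quad \text{is zero if } j\neq 0.
\end{equation}

\begin{defi}  \label{def.tstr}
A \emph{motivic $t$-structure} is a bounded $t$-structure on $\DMgm$ for which the Betti
realization is $t$-exact and conservative.
\end{defi}

For such a $t$-structure, an object lies in degrees $\geq p$ (resp.\ $\leq p$) if and only if its
realization does.  In particular, the heart contains $\unit$ and is stable under tensor products.

\subsection{Proof of Theorem \ref{thm.C}}

($\Rightarrow$):  In characteristic zero, the existence of a motivic $t$-structure implies the
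standard conjectures \cite{BeiStd}.  Let $(Z,\iota)$ be $p$-connective.  Then $E=h(Z)^{-}(q)$ lies
in degrees $\geq p$.  Hence $\Hom (\unit ,E[p])$ is the group of morphisms in the heart from $\unit$
to the $p$-th cohomology object of $E$.  On the heart the realization is exact and conservative,
hence faithful.  This gives the injectivity.

($\Leftarrow$):  Let $M$ be a $j$-connective Chow motive.  By \ref{thm.std}, \ref{thm.split} and
\ref{prop.free}, $M$ is a direct summand of $h(Z)^{-}\otimes \LL ^{-q}$, for a free
$(j+2q)$-connective involution.  So the map
\begin{equation}  \label{eq.inj}
\Hom (\unit ,M[j])\rightarrow H^{j}(M)
\end{equation}
is a direct summand of $H^{j+2q,q}(Z,\Q)^{-}\rightarrow H^{j+2q}(Z)^{-}$, and it is injective.
Taking $j=0$, we see that (I) holds.

Let $\mathcal M_{w}$ be the category of Chow motives which are pure of degree $w$.  By
\ref{lem.homs}\eqref{lem.homs.c}, it is a pseudo-abelian full subcategory of the category of
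homological motives.  The latter is equal to the category of numerical motives, which is abelian and
semisimple \cite{JannsenSS}.  So $\mathcal M_{w}$ is abelian and semisimple.  By
\ref{thm.CK}\eqref{thm.CK.b} and Kimura's theorem, the homologically trivial endomorphisms of any
Chow motive form a nil ideal.  Thus its K\"unneth projectors lift to orthogonal idempotents, and
every Chow motive is a finite direct sum of objects of the categories $\mathcal M_{w}$.

Let $M\in \mathcal M_{w}$, $M'\in \mathcal M_{w'}$ and $m\leq 0$.  Put $j=w'-w+m$.  Then
\[  \Hom (M[w],M'[w'][m])=\Hom (\unit ,(M^{\vee}\otimes M')[j]).
\]
The motive $M^{\vee}\otimes M'$ is pure of degree $w'-w\geq j$, so by \eqref{eq.inj} this group
injects into $H^{j}(M^{\vee}\otimes M')$.  It is therefore zero if $m<0$.  By \eqref{eq.weights}, it
is also zero if $m=0$ and $w\neq w'$.

Let $\mathcal A\subset \DMgm$ be the full subcategory of finite direct sums of objects $M[w]$, with
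$M\in \mathcal M_{w}$ and $w\in \mathbb Z$.  We have shown that $\mathcal A$ is abelian and
semisimple, that there are no morphisms of negative degree between its objects, and that it
generates $\DMgm$ as a triangulated category.  Under these conditions, the successive extensions of
objects of $\mathcal A$ form the heart of a bounded $t$-structure \cite[1.3.13-1.3.14]{BBD}.  This
last step is the one used in \cite{Hanamura}.

The realization of an object of $\mathcal A$ is concentrated in degree zero, so the realization is
$t$-exact.  By \ref{lem.homs}\eqref{lem.homs.b} it kills no nonzero object of $\mathcal A$, hence no
nonzero object of the heart.  Since the $t$-structure is bounded, the realization is conservative.
\qed

\end{document}
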